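\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\et}{\widetilde{\eta}}

\begin{document}

\title{A Short Proof of the Uniform Stability of a Particle Approximation of the Filter Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The derivative of the optimal filter with respect to the parameters of a state-space model can be estimated by a particle method that propagates one conditional expectation of the score per particle. Del Moral, Doucet and Singh proved that, under mixing conditions, this estimate satisfies time-uniform $\mathbb{L}_r$ bounds and a central limit theorem with a time-uniform bound on the variance. We give a short, self-contained proof of both results under the same assumptions. The error in the propagated expectations solves a linear recursion. This recursion is contracting up to additive constants, and it is driven by the error of the ordinary particle filter on deterministic test functions. The $\mathbb{L}_r$ bound therefore follows from the classical bound for the filter and one geometric series. The central limit theorem follows by induction, and the bound on its variance by Fatou's lemma.

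\emph{Some key words}: State-Space Models, Sequential Monte Carlo, Filter derivative, Backward kernels, Time-uniform estimates.
\end{abstract}

\section{Introduction}

A state-space model describes observations $\{Y_n\}_{n\geq0}$ in a space $\mathcal{Y}$ through a hidden Markov chain $\{X_n\}_{n\geq0}$ in a space $\X$; see \citet{CMR05}. The chain has initial density $\pi_\theta(x)$ and transition density $f_\theta(x'|x)$. Given the chain, the observations are independent and $Y_n$ has density $g_\theta(y|X_n)$. These densities are taken with respect to measures written $dx$ and $dy$, and $\theta$ ranges over an open set $\Theta\subseteq\mathbb{R}^d$.

Fix a sequence of observations $y=\{y_n\}_{n\geq0}$. We write $\Q_{\theta,n}$ for the law of $X_{0:n}=(X_0,\ldots,X_n)$ given $Y_{0:n-1}=y_{0:n-1}$. Its last marginal $\eta_{\theta,n}$ is the filter, and $\zeta_{\theta,n}=\nabla\eta_{\theta,n}$ is the filter derivative, the gradient being in $\theta$. The derivative is needed for recursive maximum likelihood estimation \citep{LM97} and is rarely available in closed form. \citet{PDS05,PDS11} approximate it with $N$ particles at a cost of $\mathcal{O}(N^2)$ per time step.

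The stability of this approximation was established by \citet{DDS15}. Their Theorem 3.1 is an $\mathbb{L}_r$ bound of order $N^{-1/2}$ that is uniform in time, and their Theorem 3.2 is a Central Limit Theorem (CLT) with uniformly bounded variance. (We use the numbering of the arXiv version.) They split the score into its summands and telescope the error of each summand over all times, along a family of measures on paths. Earlier and later times are treated differently, and products of errors appear because the centering changes along the sum. The $\mathbb{L}_r$ bound takes seven lemmas, and the asymptotic variance is bounded by a further calculation. Subsequently, \citet{TD21} bounded the bias uniformly in time, using exponential forgetting of the joint recursion for the filter and its derivative. \citet{OW20} obtained a CLT with bounded variance for a randomized version of the algorithm. Related analyses of backward particle smoothers include \citet{DDS10}, \citet{DGMO11} and \citet{DL13}.

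In this paper both theorems of \citet{DDS15} are proved, with unchanged hypotheses, from two short lemmas. The first is the classical time-uniform bound for the particle filter, whose proof we include. The second applies that bound to the residual left when the \emph{exact} conditional expectation of the score is substituted into the \emph{particle} recursion. The $\mathbb{L}_r$ bound then needs no measures on paths and no forgetting theorem for the derivative, and the asymptotic variance needs no separate estimate. Apart from textbook facts on convergence in law, the only result quoted is Hoeffding's inequality.

The ingredients have precedents. The proof of Lemma \ref{lem:filter} is the telescoping argument of \citet{DM00} and \citet[Section 7.4]{D04}. Centering an additive functional by its conditional expectation is the martingale method of \citet{G69}. The resulting comparison of two Markov chains through one-step residuals is known in reinforcement learning as the performance difference lemma \citep{KL02}. Smoothing errors are expanded in local errors of backward kernels by \citet{RW19} and \citet{CGGL22}, and a particle counterpart of our bound (\ref{eq:oscT}) is \citet[Proposition 4.1]{TD21}. For the CLT we use the operators $D^N_{p,n}$ of \citet{DDS10} in an induction of the kind found in \citet{C04}. What is new here, as far as we know, is the use of the residuals to reduce the stability of the derivative estimate directly to that of the particle filter.

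Section \ref{sec:computing} describes the algorithm, Section \ref{sec:stability} states the results, and Section \ref{sec:application} records a consequence for parameter estimation. The proofs of the theorems are in the Appendix.

\subsection{Notation and definitions}

From now on $\theta$ and $y$ are fixed and are omitted from the notation. No constant in an $\mathbb{L}_r$ or variance bound will depend on them. All functions are measurable. For a measure $\mu$, a kernel $R$ and a bounded function $u$, we write $\mu(u)=\int\mu(dx)u(x)$ and $Ru(x)=\int R(x,dz)u(z)$. We also put $\|u\|=\sup|u|$ and $\osc(u)=\sup u-\inf u$. When $\mu$ is a probability measure,
\[
\cov_\mu(u,\varphi)=\mu\big(u\,(\varphi-\mu(\varphi))\big),\qquad \var_\mu(u)=\cov_\mu(u,u).
\]
The expectation $\E$ is over the particles only, $\|Z\|_r=\E(|Z|^r)^{1/r}$, and $|\cdot|$ is the Euclidean norm.

Put $g_k(x)=g(y_k|x)$ and, for $k\geq1$ and $0\leq p\leq n$,
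\[
q_k(z,x)=g_{k-1}(z)f(x|z),\qquad Q_k(z,dx)=q_k(z,x)\,dx,\qquad Q_{p,n}=Q_{p+1}\cdots Q_n,
\]
where $Q_{n,n}$ is the identity. Then $\eta_0(dx)=\pi(x)dx$, the measure $\Q_n$ is proportional to $\eta_0(dx_0)\prod_{k=1}^nQ_k(x_{k-1},dx_k)$, and $\eta_k=\eta_{k-1}Q_k/\eta_{k-1}(g_{k-1})$.

The particle filter is $\eta_k^N=N^{-1}\sum_{i=1}^N\delta_{X_k^{(i)}}$. Let $\F_k$ be the $\sigma$-field generated by the particles up to time $k$, with $\F_{-1}$ trivial. Given $\F_{k-1}$, the particles $X_k^{(1)},\ldots,X_k^{(N)}$ are independent with common law $\et_k^N$, where
\begin{equation}
\et_0^N=\eta_0,\qquad \et_k^N=\eta_{k-1}^NQ_k/\eta_{k-1}^N(g_{k-1}),\quad k\geq1. \label{eq:tilde}
\end{equation}
For $k\geq1$, the exact and particle backward kernels are
\begin{equation}
M_k(x,dz)=\frac{\eta_{k-1}(dz)\,q_k(z,x)}{\eta_{k-1}(q_k(\cdot,x))},\qquad
M_k^N(x,dz)=\frac{\eta_{k-1}^N(dz)\,q_k(z,x)}{\eta_{k-1}^N(q_k(\cdot,x))}. \label{eq:M}
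\end{equation}
Both are defined at every $x\in\X$, and $M_k^N$ is $\F_{k-1}$-measurable. The remaining notation is used only for the CLT. For a bounded function $F$ on $\X^{n+1}$ and $0\leq p\leq n$, let
\[
D_{p,n}(F)(x_p)=\int\prod_{k=1}^{p}M_k(x_k,dx_{k-1})\prod_{k=p+1}^{n}Q_k(x_{k-1},dx_k)\,F(x_{0:n}),\qquad
G_{p,n}=\frac{Q_{p,n}(1)}{\eta_pQ_{p,n}(1)}.
\]
Replacing each $M_k$ by $M_k^N$ defines $D^N_{p,n}$. Note that $D_{p,n}(1)=Q_{p,n}(1)$.

\section{Computing the filter derivative}\label{sec:computing}

The score of a path is
\[
T_n(x_{0:n})=t_0(x_0)+\sum_{k=1}^nt_k(x_{k-1},x_k),\qquad t_0=\nabla\log\pi,\quad t_k=\nabla\log q_k .
\]
Under Assumption (A) below we may differentiate under the integral sign. This shows that $\zeta_n(\varphi)$ is the covariance of $T_n$ and $\varphi(x_n)$ under $\Q_n$. By (\ref{eq:M}), $\Q_n(dx_{0:n})=\eta_n(dx_n)\prod_{k=1}^nM_k(x_k,dx_{k-1})$. Hence the conditional expectation $\Tb_n(x)$ of $T_n$ given $x_n=x$ satisfies
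\begin{equation}
\Tb_0=t_0,\qquad\Tb_k(x)=\int M_k(x,dz)\big(\Tb_{k-1}(z)+t_k(z,x)\big),\label{eq:T}
\end{equation}
and $\zeta_n(\varphi)=\cov_{\eta_n}(\Tb_n,\varphi)$. The method of \citet{PDS05,PDS11} replaces the filter by the particle filter in these formulas:
\begin{equation}
\Tb_0^N=t_0,\qquad\Tb_k^N(x)=\int M_k^N(x,dz)\big(\Tb^N_{k-1}(z)+t_k(z,x)\big),\label{eq:TN}
\end{equation}
and $\zeta_n^N(\varphi)=\cov_{\eta_n^N}(\Tb_n^N,\varphi)$.

\medskip
\noindent\hrulefill
\begin{center}\textbf{Algorithm 1: Particle Estimate of the Filter Derivative}\end{center}

\noindent$\bullet$ \textsf{At time $n$, draw $X_n^{(1)},\ldots,X_n^{(N)}$ independently from $\et_n^N$.}

\noindent$\bullet$ \textsf{Evaluate $\Tb_n^N(X_n^{(i)})$ for $1\leq i\leq N$ by (\ref{eq:TN}), using the values stored at time $n-1$.}

\noindent$\bullet$ \textsf{Return $\zeta_n^N(dx)=\big(\Tb_n^N(x)-\eta_n^N(\Tb_n^N)\big)\,\eta_n^N(dx)$.}

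\noindent\hrulefill
\medskip

The algorithm evaluates $\Tb_n^N$ only at the particles. In the analysis we regard it as an $\F_{n-1}$-measurable function on all of $\X$.

\section{Stability of the particle estimates}\label{sec:stability}

We work under the assumption of \citet{DDS15}.

\medskip
\noindent\textbf{(A)} The measures $dx$ and $dy$ are finite, and $\pi_\theta$, $f_\theta$, $g_\theta$ are differentiable in $\theta$. There are finite positive constants $\rho,\delta,c$ such that, for all $x,x'\in\X$, $y\in\mathcal{Y}$ and $\theta\in\Theta$,
\begin{gather*}
\rho^{-1}\leq f_\theta(x'|x)\leq\rho,\qquad\delta^{-1}\leq g_\theta(y|x)\leq\delta,\\
\max\big\{|\nabla\log\pi_\theta(x)|,\ |\nabla\log f_\theta(x'|x)|,\ |\nabla\log g_\theta(y|x)|\big\}\leq c.
\end{gather*}
Throughout, $\kappa=\rho^2\delta^2\geq1$.

\begin{theo}\label{theo:Lr}
Assume (A). For all $r\geq1$, $\theta$, $y$, $n\geq0$, $N\geq1$ and all $\varphi$ with $\osc(\varphi)\leq1$,
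\[
\sqrt N\,\big\|\zeta_n^N(\varphi)-\zeta_n(\varphi)\big\|_r\leq C_r:=132\,d\,c\,\kappa^7\sqrt r .
\]
\end{theo}

Let $\{V_p\}_{p\geq0}$ be independent centered Gaussian fields with $\E(V_p(u)V_p(u'))=\cov_{\eta_p}(u,u')$. They act on vector-valued functions coordinate by coordinate.

\begin{theo}\label{theo:clt}
Assume (A). Let $\theta$, $y$ and $n\geq0$ be arbitrary, let $\osc(\varphi)\leq1$, and put
\[
F_n(x_{0:n})=\big(\varphi(x_n)-\eta_n(\varphi)\big)\big(T_n(x_{0:n})-\Q_n(T_n)\big).
\]
As $N\to\infty$, $\sqrt N(\zeta_n^N-\zeta_n)(\varphi)$ converges in law to the centered Gaussian variable
\[
W_n=\sum_{p=0}^nV_p\left(G_{p,n}\,\frac{D_{p,n}(F_n-\Q_n(F_n))}{D_{p,n}(1)}\right),
\]
and $\E(|W_n|^2)\leq C_2^2$.
\end{theo}

Both proofs start from one identity. For $k\geq1$ define
\begin{equation}
m_k(z,x)=\Tb_{k-1}(z)+t_k(z,x)-\Tb_k(x),\qquad e_k(x)=\int M_k^N(x,dz)\,m_k(z,x).\label{eq:e}
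\end{equation}
Thus the residual $e_k$ is the amount by which the exact functions $\Tb_k$ fail to satisfy the particle recursion. Subtracting $\Tb_k(x)$ from (\ref{eq:TN}), we find that $\Delta_k=\Tb_k^N-\Tb_k$ solves
\begin{equation}
\Delta_0=0,\qquad\Delta_k=M_k^N\Delta_{k-1}+e_k.\label{eq:key}
\end{equation}
The function $m_k$ is deterministic and has mean zero under $M_k(x,\cdot)$, so $e_k(x)$ is an ordinary particle filter error. The kernels $M_k^N$ flatten each residual to a constant at a geometric rate. These constants may accumulate in $\Delta_n$, but they do not affect a covariance.

\section{Application to recursive parameter estimation}\label{sec:application}

Recursive maximum likelihood uses the gradient of the log predictive density of $y_n$, which is
\[
S_n=\frac{\eta_n(\nabla g_n)+\zeta_n(g_n)}{\eta_n(g_n)}.
\]
Let $S_n^N$ be the same ratio formed with $\eta_n^N$ and $\zeta_n^N$. Then
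\[
S_n^N-S_n=\frac{(\eta_n^N-\eta_n)(\nabla g_n-S_ng_n)+(\zeta_n^N-\zeta_n)(g_n)}{\eta_n^N(g_n)}.
\]
The denominator is at least $\delta^{-1}$, and $S_n$ is uniformly bounded by (A) and (\ref{eq:oscT}). Lemma \ref{lem:filter} and Theorem \ref{theo:Lr} therefore bound $\sqrt N\|S_n^N-S_n\|_r$ uniformly in $\theta$, $y$, $n$ and $N$, as was noted by \citet{DDS15}. This statement concerns a filter run at a fixed parameter value.

\section{Conclusion}

Under (A), the uniform stability of the particle estimate of the filter derivative is an elementary consequence of the uniform stability of the particle filter. The proof of Theorem \ref{theo:Lr} uses the sampling mechanism only through the conclusion of Lemma \ref{lem:filter} and the inequality $\E(\eta_k^N(u)\,|\,\F_{k-1})\leq\kappa\,\eta_k(u)$ for $u\geq0$ and $k\geq1$. It therefore applies to any other approximation of the filter with these two properties. Time-uniform bounds for particle filters have recently been obtained for time-homogeneous models on non-compact spaces \citep{DGJ26}. Extending the present argument to that setting would require a substitute for the bounds (\ref{eq:dom}), which we have not attempted.

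\section{Appendix}

The quantities $\zeta_n$, $\zeta_n^N$ and $F_n$ are linear in the sequence $\{t_k\}$, and this sequence plays no part in the sampling. We may therefore replace $t_k$ by $v^{\mathrm T}t_k$ for a unit vector $v$, and assume that $t_k$ is real with $|t_k|\leq2c$. Summing over coordinate vectors recovers Theorem \ref{theo:Lr}, at the cost of the factor $d$. The Cram\'er--Wold device recovers the convergence in Theorem \ref{theo:clt}.

Assumption (A) is in force throughout. Fix $r\geq1$ and put
\[
\lambda=1-\kappa^{-1},\qquad\varepsilon=3\sqrt{r/N},\qquad\text{so that}\quad\sum_{j\geq0}\lambda^j=\kappa .
\]
We use three standard facts.

\emph{Domination.} Since $(\rho\delta)^{-1}\leq q_k\leq\rho\delta$, we have $Q_{p,n}(1)(x)\leq\kappa\,Q_{p,n}(1)(x')$ for all $x,x'$. Moreover, for $k\geq1$,
\begin{equation}
\kappa^{-1}\eta_{k-1}\leq M_k(x,\cdot),\qquad
\kappa^{-1}\eta_{k-1}^N\leq M_k^N(x,\cdot)\leq\kappa\,\eta_{k-1}^N,\qquad
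\et_k^N\leq\kappa\,\eta_k.\label{eq:dom}
\end{equation}
The last bound holds because both measures have densities with values in $[\rho^{-1},\rho]$.

\emph{Contraction.} Suppose that a Markov kernel $R$ satisfies $R(x,\cdot)\geq\kappa^{-1}\nu$ for all $x$, where $\nu$ is a probability measure. Then $R(x,\cdot)-\kappa^{-1}\nu$ is a positive measure of mass $\lambda$, so
\begin{equation}
\osc(Ru)\leq\lambda\osc(u).\label{eq:doeblin}
\end{equation}
By (\ref{eq:dom}), this applies to $M_k$ and to $M_k^N$.

\emph{Sampling.} If $S$ is the mean of $N$ independent centered variables bounded in absolute value by $b$, then $\mathbb{P}(|S|>s)\leq2\exp(-Ns^2/2b^2)$ \citep{H63}. Integrating this tail gives $\|S\|_r\leq b\varepsilon$. Conditioning on $\F_{k-1}$, we obtain for any $\F_{k-1}$-measurable function $u$ and any constant $b$,
\begin{equation}
\et_k^N(u)=0\ \text{ and }\ \|u\|\leq b\quad\Longrightarrow\quad\|\eta_k^N(u)\|_r\leq b\varepsilon.\label{eq:mc}
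\end{equation}

The first lemma is the classical bound for the filter.

\begin{lem}\label{lem:filter}
For all $n\geq0$ and all bounded deterministic $u$, $\ \|(\eta_n^N-\eta_n)(u)\|_r\leq\kappa^2\varepsilon\osc(u)$.
\end{lem}

\begin{proof}
Let $h_p=Q_{p,n}(1)$ and $u_p=Q_{p,n}(u)/h_p$. Then $u_{p-1}=R_pu_p$, where
\[
R_p(z,dx)=\frac{f(x|z)h_p(x)\,dx}{\int f(x'|z)h_p(x')\,dx'}\geq\kappa^{-1}\frac{h_p(x)\,dx}{\int h_p(x')\,dx'}.
\]
So $\osc(u_p)\leq\lambda^{n-p}\osc(u)$ by (\ref{eq:doeblin}). Put $s_0=\eta_n(u)$ and $s_{p+1}=\eta_p^N(h_pu_p)/\eta_p^N(h_p)$ for $0\leq p\leq n$, so that $s_{n+1}=\eta_n^N(u)$. By (\ref{eq:tilde}) we also have $s_p=\et_p^N(h_pu_p)/\et_p^N(h_p)$. Hence, in
\[
s_{p+1}-s_p=\frac{\eta_p^N\big(h_p(u_p-s_p)\big)}{\eta_p^N(h_p)},
\]
the function $h_p(u_p-s_p)$ is $\F_{p-1}$-measurable, centered under $\et_p^N$, and bounded by $\|h_p\|\osc(u_p)$. The denominator is at least $\|h_p\|/\kappa$. By (\ref{eq:mc}), $\|s_{p+1}-s_p\|_r\leq\kappa\varepsilon\lambda^{n-p}\osc(u)$. Now sum over $p$.
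\end{proof}

The second lemma bounds the residuals (\ref{eq:e}).

\begin{lem}\label{lem:res}
For all $k\geq0$,
\begin{equation}
\osc(\Tb_k)\leq4c\kappa,\label{eq:oscT}
\end{equation}
and for all $k\geq1$, $\ \big\|\eta_k^N(|e_k|)\big\|_r\leq16c\kappa^5\varepsilon$.
\end{lem}

\begin{proof}
We have $\osc(\Tb_0)\leq4c$, and $\osc(\Tb_k)\leq\lambda\osc(\Tb_{k-1})+4c$ by (\ref{eq:T}) and (\ref{eq:doeblin}). This proves (\ref{eq:oscT}).

Fix $k\geq1$ and $x$. The function $m_k(\cdot,x)$ has oscillation at most $8c\kappa$, and by (\ref{eq:T}) it is centered under $M_k(x,\cdot)$. Hence the deterministic function $u=q_k(\cdot,x)\,m_k(\cdot,x)$ satisfies $\eta_{k-1}(u)=0$ and $\|u\|\leq8c\kappa\rho\delta$. Therefore
\[
|e_k(x)|=\frac{|\eta_{k-1}^N(u)|}{\eta_{k-1}^N(q_k(\cdot,x))}\leq\rho\delta\,\big|(\eta_{k-1}^N-\eta_{k-1})(u)\big|,
\]
and Lemma \ref{lem:filter} gives $\|e_k(x)\|_r\leq16c\kappa^4\varepsilon$. Since $e_k$ is $\F_{k-1}$-measurable, Jensen's inequality, the last bound in (\ref{eq:dom}) and Fubini's theorem give
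\[
\E\big[\eta_k^N(|e_k|)^r\big]\leq\E\big[\eta_k^N(|e_k|^r)\big]=\E\big[\et_k^N(|e_k|^r)\big]
\leq\kappa\int\eta_k(dx)\,\E\big[|e_k(x)|^r\big]\leq\kappa\,(16c\kappa^4\varepsilon)^r.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{theo:Lr}}

Let $\widetilde\varphi=\varphi-\eta_n(\varphi)$ and $\tau=\Tb_n-\eta_n(\Tb_n)$, so that $\|\widetilde\varphi\|\leq1$ and $\|\tau\|\leq4c\kappa$. Since $\Tb_n^N$ equals $\tau+\Delta_n$ up to a constant,
\[
\zeta_n^N(\varphi)-\zeta_n(\varphi)=(\eta_n^N-\eta_n)(\tau\widetilde\varphi)-\eta_n^N(\tau)\,(\eta_n^N-\eta_n)(\varphi)+\cov_{\eta_n^N}(\Delta_n,\varphi).
\]
By Lemma \ref{lem:filter}, the first two terms together have $\mathbb{L}_r$ norm at most $12c\kappa^3\varepsilon$. The third vanishes if $n=0$. For $n\geq1$, iterating (\ref{eq:key}) gives
\[
\Delta_n=e_n+\sum_{k=1}^{n-1}M_n^N\cdots M_{k+1}^Ne_k .
\]
By (\ref{eq:dom}), $\|M_{k+1}^Ne_k\|\leq\kappa\,\eta_k^N(|e_k|)$. So, by (\ref{eq:doeblin}), the $k$-th term of the sum has oscillation at most $2\kappa\lambda^{n-k-1}\eta_k^N(|e_k|)$. Because $\osc(\varphi)\leq1$, we have $|\cov_\mu(u,\varphi)|\leq\mu(|u|)$ for every probability measure $\mu$. Subtracting a constant from $u$ shows that also $|\cov_\mu(u,\varphi)|\leq\osc(u)/2$. Consequently
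\[
\big|\cov_{\eta_n^N}(\Delta_n,\varphi)\big|\leq\eta_n^N(|e_n|)+\kappa\sum_{k=1}^{n-1}\lambda^{n-k-1}\eta_k^N(|e_k|).
\]
By Lemma \ref{lem:res}, the right side has $\mathbb{L}_r$ norm at most $16c\kappa^5(1+\kappa^2)\varepsilon$. The total is at most $44c\kappa^7\varepsilon=132c\kappa^7\sqrt{r/N}$. \qed

\subsection{Proof of Theorem \ref{theo:clt}}

Once convergence in law is known, Fatou's lemma and Theorem \ref{theo:Lr} give
\[
\E(|W_n|^2)\leq\liminf_{N\to\infty}N\,\big\|\zeta_n^N(\varphi)-\zeta_n(\varphi)\big\|_2^2\leq C_2^2 .
\]
It remains to prove the convergence. Here $n$ is fixed and all limits are as $N\to\infty$. By (\ref{eq:key}) and (\ref{eq:dom}), $\eta_p^N(|\Delta_p|)\leq\kappa\,\eta_{p-1}^N(|\Delta_{p-1}|)+\eta_p^N(|e_p|)$. As $\Delta_p$ is $\F_{p-1}$-measurable, Lemma \ref{lem:res} and induction on $p$ give
\begin{equation}
\E\big[\et_p^N(|\Delta_p|)\big]=\E\big[\eta_p^N(|\Delta_p|)\big]\longrightarrow0.\label{eq:cons}
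\end{equation}

Let $\overline F=F_n-\Q_n(F_n)$ and, for $0\leq p\leq n$,
\[
\psi_p=\frac{D_{p,n}(\overline F)}{\eta_pQ_{p,n}(1)},\qquad
\psi_p^N=\frac{D_{p,n}^N(\overline F)}{\eta_pQ_{p,n}(1)},\qquad\sigma_p^2=\var_{\eta_p}(\psi_p).
\]
Then $W_n=\sum_pV_p(\psi_p)$ has variance $\sum_p\sigma_p^2$. The function $\psi_p^N$ is $\F_{p-1}$-measurable, and both $\psi_p$ and $\psi_p^N$ are bounded by $\kappa\|\overline F\|$. The only part of $\overline F$ that depends on $x_{0:p-1}$ is $\widetilde\varphi(x_n)T_p(x_{0:p})$, so
\[
|\psi_p^N-\psi_p|=\frac{|\Delta_p\,Q_{p,n}(\widetilde\varphi)|}{\eta_pQ_{p,n}(1)}\leq\kappa|\Delta_p| .
\]
By (\ref{eq:tilde}) and Lemma \ref{lem:filter}, $\et_p^N(u)\to\eta_p(u)$ in probability for $u=\psi_p$ and $u=\psi_p^2$. With (\ref{eq:cons}), this shows that $\var_{\et_p^N}(\psi_p^N)\to\sigma_p^2$ in probability.

Given $\F_{p-1}$, the variable $U_p=\sqrt N(\eta_p^N-\et_p^N)(\psi_p^N)$ is a normalized sum of independent, identically distributed, centered and uniformly bounded terms. Hence, for each real $\xi$,
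\begin{equation}
\E\big(e^{i\xi U_p}\,\big|\,\F_{p-1}\big)=\Big(1-\frac{\xi^2}{2N}\var_{\et_p^N}(\psi_p^N)+\mathcal{O}(N^{-3/2})\Big)^N\longrightarrow e^{-\xi^2\sigma_p^2/2},\label{eq:cf}
\end{equation}
where the constant in the remainder is not random. The convergence holds in probability and so, by boundedness, in $\mathbb{L}_1$.

Now put $Z_p=\sqrt N\,\eta_p^N(\psi_p^N)$. Since $\psi_0^N=\psi_0$ and $\eta_0(\psi_0)=\Q_n(\overline F)=0$, we have $Z_0=U_0$. For $p\geq1$, the definitions (\ref{eq:tilde}) and (\ref{eq:M}) give
\[
\et_p^N(dx)\,M_p^N(x,dz)=\frac{\eta_{p-1}^N(dz)\,Q_p(z,dx)}{\eta_{p-1}^N(g_{p-1})},\qquad\text{whence}\qquad
\et_p^ND_{p,n}^N(\overline F)=\frac{\eta_{p-1}^ND_{p-1,n}^N(\overline F)}{\eta_{p-1}^N(g_{p-1})}.
\]
Also $\eta_pQ_{p,n}(1)=\eta_{p-1}Q_{p-1,n}(1)/\eta_{p-1}(g_{p-1})$. Therefore
\[
Z_p=w_pZ_{p-1}+U_p,\qquad w_p=\eta_{p-1}(g_{p-1})/\eta_{p-1}^N(g_{p-1}).
\]
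The term $w_pZ_{p-1}$ is $\F_{p-1}$-measurable, so (\ref{eq:cf}) gives
\[
\E\big(e^{i\xi Z_p}\big)=e^{-\xi^2\sigma_p^2/2}\,\E\big(e^{i\xi w_pZ_{p-1}}\big)+o(1).
\]
Since $w_p\to1$ in probability by Lemma \ref{lem:filter}, Slutsky's lemma and induction on $p$ show that $Z_n$ converges in law to $W_n$.

Finally, $\Q_n(F_n)=\zeta_n(\varphi)$, so $\psi_n^N=\widetilde\varphi\,(\tau+\Delta_n)-\zeta_n(\varphi)$ and
\[
\sqrt N(\zeta_n^N-\zeta_n)(\varphi)=Z_n-\sqrt N\,\eta_n^N(\widetilde\varphi)\;\eta_n^N(\tau+\Delta_n).
\]
The factor $\sqrt N\eta_n^N(\widetilde\varphi)$ is bounded in $\mathbb{L}_1$ by Lemma \ref{lem:filter}. The factor $\eta_n^N(\tau+\Delta_n)$ tends to $0$ in probability by the same lemma and (\ref{eq:cons}). Their product therefore tends to $0$ in probability, which completes the proof. \qed

\end{document}
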